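\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Stochastic Integrability of Demand with Many Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Stochastic Rationality, Integrability, Invertibility. JEL: C14, D11.}

\begin{abstract}
This paper proves an integrability theorem for Random Utility Models with any number of goods and a continuum of budgets. On any compact set where the demand density is smooth and positive, a uniformly regular population with infinite-dimensional heterogeneity is exactly matched by a finite mixture of invertible models, each with one taste parameter per nonnumeraire good. The densities so generated are precisely the interior of the set allowed by stochastic revealed preference. With three or more goods, no bound on the number of components is possible, and invertibility itself is testable. Passing the Kitamura--Stoye conditions with a margin on polynomially many budgets implies exact integrability, so population rationality can be confirmed from finite samples.
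\end{abstract}

\maketitle

\section{Introduction}

This paper asks when distributions of demand on a continuum of budgets can be generated by smooth utility maximizers with finite-dimensional tastes. The question separates two approaches to Random Utility Models (RUM). Kitamura and Stoye (2018, KS henceforth) leave heterogeneity unrestricted and test revealed preference conditions on finitely many budgets. Structural work instead uses smooth utility functions on all budgets and usually assumes that demand can be inverted for a vector of tastes. With two goods the approaches have the same empirical content, because quantiles of demand behave like rational consumers. To our knowledge, no counterpart to this fact was available for $K\geq3$ goods. We provide one, in four parts.

First, infinite-dimensional heterogeneity can be dispensed with. Take any uniformly regular population and any compact set of budgets and bundles near which its demand density is smooth and positive. Some finite mixture of invertible models, each with $K-1$ taste parameters, has exactly the same density on that set. The set need not be small. The mixture can also be chosen so that its distribution of preferences, and hence of welfare effects, is arbitrarily close to the original one.

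Second, the densities that arise in this way are exactly the interior points of the set allowed by stochastic revealed preference. In particular, that set has an interior. For one consumer, rationality imposes the differential equations of Slutsky symmetry. For a dispersed population, it survives every sufficiently small smooth perturbation of the data.

Third, the mixture cannot be removed. For $K\geq3$ and every $M$, there are data that $M+1$ invertible models generate but that no $M$ such models can even approximate, and the failure is visible on finitely many budgets. The compact set cannot be removed either.

Finally, finitely many budgets suffice. If smooth data pass the KS conditions with margin $\varepsilon$ on a grid whose size is polynomial in $1/\varepsilon$, then they have an exact representation on the continuum. This yields a finite-sample test whose \emph{null} hypothesis is that no representation exists.

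The main obstacle is that smoothness of a demand density says little about the population behind it. For example, the mean Slutsky matrix given demand need not be smooth, so one cannot linearize around the true population. We instead perturb each consumer's indirect utility by a random function built from a Nash isometric embedding. The embedding differs across consumers, but it is chosen so that the effect on the demand density depends on that density alone. This lets us offset the addition of a small auxiliary population, which can be adjusted to absorb all remaining errors.

Section 2 reviews earlier work. Section 3 contains the population level results, and Section 4 treats finitely many budgets and finite samples. Section 5 concludes. Proofs are in Appendix A.

\section{Related Literature}

For one consumer, Afriat (1967) characterizes rationalizability of finite data, Chiappori and Rochet (1987) obtain smooth rationalizations of such data, and Hurwicz and Uzawa (1971) treat a continuum of budgets. For populations, the revealed preference characterization is due to McFadden and Richter (1991). McFadden (2005) extends it to infinite families of choice problems, with an abstract measure over preferences as the conclusion. KS turn the finite version into a statistical test. Smeulders, Cherchye, and De Rock (2021) study its computation, and Chang, Saito, and Zhu (2026) give a network flow formulation. None of these results delivers a smooth, finite-dimensional population on a continuum of budgets.

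The closest results are those of Hoderlein and Stoye (2015) and Hausman and Newey (2016), who show that scalar, monotone heterogeneity has no additional observable content with two goods. Their argument uses the ordering of the budget line. With many goods, invertible models are studied by Brown and Matzkin (1998), Beckert and Blundell (2008), and Blundell, Kristensen, and Matzkin (2017). KS point out that invertibility is then a restriction. We show that cross sections can refute it and that finite mixing removes it. McFadden and Train (2000) approximate discrete choice models by mixtures; our representation is exact.

Hoderlein (2011), Dette, Hoderlein, and Neumeyer (2016), and Maes and Malhotra (2024) derive necessary conditions of Slutsky type. Kono (2025) shows that symmetry of the \emph{average} Slutsky matrix is untestable. We give sufficient conditions, and every consumer we construct satisfies both symmetry and negative definiteness. Our problem is also a distributional analog of the disaggregation problems of Debreu (1974) and Chiappori and Ekeland (1999). As in Debreu's theorem, equality holds on an arbitrary compact subset of the domain.

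We use the embedding and perturbation theorems of Nash (1956) and G\"unther (1989), and the Nash--Moser theorem in the form of Hamilton (1982). The plan of approximating first and then correcting with a flexible component held in reserve is Nash's. Viewing the gradient covariance of a random function as a Riemannian metric is standard; see Adler and Taylor (2007).

\section{Analysis of the Population Level Problem}

\subsection{Setting up the Model}

There are $K\geq2$ goods, the last being the numeraire, and $d=K-1$. A budget is a pair $b=(q,w)$ of prices $q\in\R^d_{++}$ and expenditure $w>0$. Budgets range over a compact box $\B\subset\R^K_{++}$ with nonempty interior. A bundle on budget $b$ is identified with its nonnumeraire part
\[
y\in\mathcal Y_b:=\{y\in\R^d_+:q\cdot y\leq w\}.
\]
Let $\Omega=\{(b,y):b\in\operatorname{int}\B,\ y\in\operatorname{int}\mathcal Y_b\}$, and fix a nonempty compact set $\Lambda\subset\Omega$.

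A \emph{stochastic demand system} $P=(P_b)_{b\in\B}$ assigns to each budget a distribution on $\mathcal Y_b$ with a density $\rho(b,\cdot)$. It is \emph{smooth near} $\Lambda$ if $\rho$ is $C^\infty$ on a neighborhood of $\Lambda$. Two systems \emph{agree on} $\Lambda$ if both are smooth near $\Lambda$ and their densities coincide on $\Lambda$. We write $\|f\|_{k,O}$ for the supremum over $O$ of the absolute derivatives of $f$ up to order $k$, and omit $O$ when $O=\Omega$.

Finitely many budgets $b_1,\dots,b_J$ cut each other into \emph{patches}. Let $\pi=(\pi_1,\dots,\pi_J)$ list the probabilities of the patches, budget by budget, dropping those in the intersection of two budget planes. Each column of the matrix $A$ selects one patch per budget without creating a revealed preference cycle, and all such selections appear. By Theorem 3.1 of KS, the $J$ distributions come from a RUM iff $\pi=A\nu$ for a probability vector $\nu$.

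\begin{defn}
A stochastic demand system is \emph{rationalizable} if this condition holds for every finite set of budgets.
\end{defn}

This definition involves no smoothness of preferences. We compare it with two structural models.

\begin{defn}
An indirect utility function $v\in C^\infty(\B)$ is \emph{regular} if, at every $b\in\B$, we have $v_w>0$, the demand $y_v=-v_q/v_w$ lies in $\operatorname{int}\mathcal Y_b$, and the Slutsky matrix $S=\partial_qy_v+(\partial_wy_v)y_v'$ is negative definite. A \emph{regular population} is a probability measure on a compact subset of $C^\infty(\B)$ consisting of regular functions.
\end{defn}

Compactness makes regularity and the bounds on each derivative uniform across consumers. It does not restrict the dimension of heterogeneity.

Let $D_i=\partial_{q_i}+y_{v,i}\partial_w$ be the direction of a compensated price change, and let $m=\partial_wy_v$ be the income effect. Differentiating Roy's identity gives
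\begin{equation}\label{eq:hess}
S_{ij}=-\nabla^2v[D_i,D_j]/v_w,\qquad m_i=-\nabla^2v[D_i,\partial_w]/v_w .
\end{equation}
Thus regularity is an open condition in $C^2(\B)$. Since the $D_i$ span the kernel of $\dd v$, negative definiteness says that $v$ has a positive second derivative at every critical point along every line. If the bundle chosen at $b$ is affordable at $b'\neq b$, then $\dd v_b(b'-b)\geq0$, and hence $v(b')>v(b)$. Regular consumers therefore exhibit no revealed preference cycles.

\begin{defn}
An \emph{invertible model} consists of a closed ball $\mathcal A\subset\R^d$, a function $V\in C^\infty(\B\times\mathcal A)$, and a random taste $a$ with a smooth density supported in the interior of $\mathcal A$. Each $V(\cdot,a)$ is regular, and for each $b$ the demand map $a\mapsto Y(b,a):=-V_q/V_w$ is injective with nonsingular derivative. A \emph{finite mixture} is a convex combination of finitely many invertible models, with weights that do not depend on the budget.
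\end{defn}

A finite mixture is a regular population, and its demand density is smooth everywhere. A smooth family with fewer than $d$ taste parameters cannot generate a density at all.

\subsection{A Characterization}

Let $U$ be the system that is uniform on every budget, as in Becker (1962), and let $\rho^U$ be its density.

\begin{thm}\label{thm:main}
Let $P$ be smooth near $\Lambda$. Then (i)--(iv) are equivalent.

\textbf{(i)} $\rho>0$ on $\Lambda$, and $P$ agrees on $\Lambda$ with the demand system of a regular population.

\textbf{(ii)} $\rho>0$ on $\Lambda$, and $P$ agrees on $\Lambda$ with the demand system of a finite mixture of invertible models.

\textbf{(iii)} There are $k$ and $\delta>0$ such that, for every $f\in C_c^\infty(\Omega)$ with $\|f\|_k<\delta$, some rationalizable system that is smooth near $\Lambda$ has density $\rho+f$ on $\Lambda$.

\textbf{(iv)} $P$ agrees on $\Lambda$ with $\varepsilon U+(1-\varepsilon)P'$ for some $\varepsilon\in(0,1/2]$ and some rationalizable $P'$.
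\end{thm}

The step from (i) to (ii) reduces the dimension of heterogeneity to the least possible value. The step from (iv) to (ii) is an integrability theorem: revealed preference with a margin, together with smoothness of the observables, produces smooth utility functions. Both rest on the following result. Distances between populations refer to the Prokhorov metric for measures on $C^2(\B)$.

\begin{thm}\label{thm:open}
Let $\mu$ be a regular population whose demand has a smooth, positive density $\rho$ near $\Lambda$. For every $\eta>0$ there are $k$ and $\delta>0$ with the following property. For every $f\in C_c^\infty(\Omega)$ with $\|f\|_k<\delta$, some finite mixture within distance $\eta$ of $\mu$ has density $\rho+f$ on $\Lambda$.
\end{thm}

Two consequences deserve mention.

\textbf{Counterfactuals and welfare.} Let $\theta(v)$ be bounded and $C^2$-continuous on the regular consumers. Examples are continuous functions of one consumer's demands on several budgets, and equivalent variation truncated so that the compensated budget stays in $\B$. By Theorem \ref{thm:open} with $f=0$, the value $\int\theta\,\dd\mu$ is a limit of values attained by finite mixtures that fit the data exactly on $\Lambda$. Thus bounds based on the density on $\Lambda$ are the same for finite mixtures as for all regular populations that are smooth near $\Lambda$.

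\textbf{No equality restrictions.} If $P$ satisfies Theorem \ref{thm:main} and $Q$ is any system that is smooth near $\Lambda$, then $(1-t)P+tQ$ satisfies it for small $t>0$. The consumers behind $Q$ may violate any axiom.

\subsection{Examples}

\begin{example}\label{ex:becker}
The system $U$ satisfies (i). Under $U$, budget shares are uniform on the simplex, and the shares occurring in $\Lambda$ form a compact subset of its interior. Take Cobb--Douglas consumers whose share parameters have a smooth density that is supported in the interior and equals the uniform density near that subset. By (iii), all sufficiently small smooth departures from uniformly random choice are rationalizable on $\Lambda$.
\end{example}

\begin{example}\label{ex:cross}
Consider two equally likely quasilinear consumers with demands $\bar y-c_i(q-\bar q)$, where $0<c_1<c_2$. Their demands coincide at $q=\bar q$. With two goods, the consumers can be relabeled on one side of $\bar q$, which yields the two quantile demands. With three or more goods, the set $\{q\neq\bar q\}$ is connected and no relabeling is available. The crossing then persists under perturbation, which drives the next result.
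\end{example}

\subsection{Limits of the Representation}

Our lower bounds use only the weak axiom and a weak form of invertibility. Writing $b'-b=(\Delta,\omega)$, a demand function $y(\cdot)$ that satisfies the weak axiom admits no pair of budgets with
\begin{equation}\label{eq:warp}
y(b)\cdot\Delta<\omega<y(b')\cdot\Delta .
\end{equation}
A set of continuous demand functions with this property is \emph{non-crossing} if any two of its members that coincide at one budget are identical. A population has \emph{order} $M$ if its demand functions almost surely lie in a fixed union of $M$ non-crossing sets. Every mixture of $M$ invertible models has order $M$.

\begin{thm}\label{thm:lower}
Let $K\geq3$.

\textbf{(i)} For every $M$ there are a mixture of $M+1$ invertible models, a finite set $F$ of budgets, and $\delta>0$ such that no population of order $M$ matches the mixture's demand distributions to within $\delta$ in total variation at every $b\in F$.

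\textbf{(ii)} There is a regular population with an everywhere smooth demand density whose demand system is not generated by any population of finite order.
\end{thm}

The case $M=1$ of (i) shows that invertibility is testable. Choosing $\Lambda\subset\{\rho>0\}$ to carry probability above $1-\delta$ at each $b\in F$ shows that the number of components in Theorem \ref{thm:main} is unbounded. Part (ii) shows that agreement on $\Lambda$ cannot be strengthened to agreement everywhere.

\section{Statistical Testing}

\subsection{Null Hypothesis and Test Statistic}

Because the model has an interior, the usual roles of the hypotheses can be exchanged. We test

\medskip
\noindent(\textbf{H}$_0$): No finite mixture of invertible models agrees with $P$ on $\Lambda$.
\medskip

\noindent This null contains every system that disagrees on $\Lambda$ with all rationalizable systems. Rejecting it is therefore evidence in favor of the RUM.

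Fix an open set $O\supset\Lambda$ with compact closure in $\Omega$. Fix also a benchmark system $P^0$ that is smooth near $\overline O$ and satisfies Theorem \ref{thm:main}(i), for example $P^0=U$. For $1/h$ an integer, divide each side of $\B$ into $1/h$ equal parts. Let $b_1,\dots,b_J$ be the centers of the $J=h^{-K}$ resulting cells. We maintain the following assumption for known $\varepsilon\in(0,1/2]$ and $L\geq1$, with $k$ specified in Theorem \ref{thm:grid}.

\begin{ass}\label{ass}
The density $\rho$ is smooth on $O$ with $\|\rho\|_{k+1,O}\leq L$, and $P_{b_j}\geq\varepsilon P^0_{b_j}$ for $j=1,\dots,J$.
\end{ass}

Let $\pi^0$ be the benchmark's vector of patch probabilities, and define
\[
\mathcal D(\pi)=\min_\nu\max_{1\leq j\leq J}\bigl|\pi_j-\varepsilon\pi^0_j-(1-\varepsilon)(A\nu)_j\bigr|_1 .
\]
Here $\nu$ ranges over probability vectors and $|\cdot|_1$ is the sum of absolute values. Thus $\mathcal D$ is the distance to a contracted copy of the KS polytope, and it is the value of a linear program. Given $N$ independent draws on each grid budget with patch frequencies $\hat\pi$, we reject \textbf{H}$_0$ if $\mathcal D(\hat\pi)\leq h$.

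\subsection{Theoretical Justification}

\begin{thm}\label{thm:grid}
There are an integer $k$ and a constant $c>0$, depending only on $(\B,\Lambda,O,P^0)$, with the following property. Suppose that Assumption \ref{ass} holds and that
\begin{equation}\label{eq:mesh}
h\leq c\,(\varepsilon/L)^{2(2K+k+1)} .
\end{equation}
If $\mathcal D(\pi)\leq2h$, then $P$ agrees on $\Lambda$ with a finite mixture of invertible models.
\end{thm}

\begin{thm}\label{thm:test}
Let Assumption \ref{ass} and \eqref{eq:mesh} hold, let $\alpha\in(0,1)$, and let
\[
N\geq2h^{-2}\bigl(J^{K-1}\log2+\log(J/\alpha)\bigr).
\]
Under \textup{\textbf{H}}$_0$, the test rejects with probability at most $\alpha$. If $P=\varepsilon P^0+(1-\varepsilon)P'$ with $P'$ rationalizable, it rejects with probability at least $1-\alpha$.
\end{thm}

\subsection{Discussion}

For fixed $(\B,\Lambda,O,P^0)$, the numbers of budgets and of consumers are polynomial in $L/\varepsilon$. The conclusion is an exact equality at budgets that were never sampled. Nothing similar holds for one consumer with three or more goods, since Slutsky symmetry can be destroyed by an arbitrarily small smooth perturbation that vanishes near any given finite set of budgets. On the other hand, we have not computed $k$ and $c$. Theorem \ref{thm:test} establishes that confirmation is possible, but it is not a calibrated procedure.

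\section{Conclusion}

This paper showed that, in the interior of the model and on compact sets, the revealed preference and structural approaches to heterogeneous demand describe the same data. What replaces the two-good quantile representation is a finite mixture of invertible models. Three questions remain open.

\smallskip\noindent\textbf{(1)} The least number of components is a feature of the data. It would be useful to bound it from above and to estimate it.

\smallskip\noindent\textbf{(2)} We do not characterize the boundary of the model. By Theorem \ref{thm:lower}(ii), a representation on the entire support must go beyond finite mixtures.

\smallskip\noindent\textbf{(3)} Applying the test requires explicit constants and a way to evaluate $\mathcal D$ on large grids.

\begin{thebibliography}{99}\small
\bibitem{AT} Adler, R., and J. Taylor (2007): \emph{Random Fields and Geometry}. Springer.
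\bibitem{Af} Afriat, S. (1967): ``The Construction of Utility Functions from Expenditure Data,'' \emph{International Economic Review}, 8, 67--77.
\bibitem{Be} Becker, G. (1962): ``Irrational Behavior and Economic Theory,'' \emph{Journal of Political Economy}, 70, 1--13.
\bibitem{BB} Beckert, W., and R. Blundell (2008): ``Heterogeneity and the Non-Parametric Analysis of Consumer Choice: Conditions for Invertibility,'' \emph{Review of Economic Studies}, 75, 1069--1080.
\bibitem{BKM} Blundell, R., D. Kristensen, and R. Matzkin (2017): ``Individual Counterfactuals with Multidimensional Unobserved Heterogeneity,'' cemmap working paper.
\bibitem{BM} Brown, D., and R. Matzkin (1998): ``Estimation of Nonparametric Functions in Simultaneous Equations Models, with an Application to Consumer Demand,'' Cowles Foundation discussion paper.
\bibitem{CSZ} Chang, H., K. Saito, and M. Zhu (2026): ``Random Utility Models in the Consumption-Budget Setting: Vertex and Network-Flow Characterizations,'' arXiv:2611.17692.
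\bibitem{CE} Chiappori, P.-A., and I. Ekeland (1999): ``Aggregation and Market Demand: An Exterior Differential Calculus Viewpoint,'' \emph{Econometrica}, 67, 1435--1457.
\bibitem{CR} Chiappori, P.-A., and J.-C. Rochet (1987): ``Revealed Preferences and Differentiable Demand,'' \emph{Econometrica}, 55, 687--691.
\bibitem{De} Debreu, G. (1974): ``Excess Demand Functions,'' \emph{Journal of Mathematical Economics}, 1, 15--21.
\bibitem{DHN} Dette, H., S. Hoderlein, and N. Neumeyer (2016): ``Testing Multivariate Economic Restrictions Using Quantiles: The Example of Slutsky Negative Semidefiniteness,'' \emph{Journal of Econometrics}, 191, 129--144.
\bibitem{Gu} G\"unther, M. (1989): ``On the Perturbation Problem Associated to Isometric Embeddings of Riemannian Manifolds,'' \emph{Annals of Global Analysis and Geometry}, 7, 69--77.
\bibitem{Ha} Hamilton, R. (1982): ``The Inverse Function Theorem of Nash and Moser,'' \emph{Bulletin of the American Mathematical Society}, 7, 65--222.
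\bibitem{HN} Hausman, J., and W. Newey (2016): ``Individual Heterogeneity and Average Welfare,'' \emph{Econometrica}, 84, 1225--1248.
\bibitem{Ho} Hoderlein, S. (2011): ``How Many Consumers Are Rational?'' \emph{Journal of Econometrics}, 164, 294--309.
\bibitem{HS} Hoderlein, S., and J. Stoye (2015): ``Testing Stochastic Rationality and Predicting Stochastic Demand: The Case of Two Goods,'' \emph{Economic Theory Bulletin}, 3, 313--328.
\bibitem{HU} Hurwicz, L., and H. Uzawa (1971): ``On the Integrability of Demand Functions,'' in \emph{Preferences, Utility, and Demand}. Harcourt Brace Jovanovich.
\bibitem{KS} Kitamura, Y., and J. Stoye (2018): ``Nonparametric Analysis of Random Utility Models,'' \emph{Econometrica}, 86, 1883--1909.
\bibitem{Ko} Kono, H. (2025): ``Untestability of Average Slutsky Symmetry,'' preprint.
\bibitem{MM} Maes, S., and R. Malhotra (2024): ``Beyond the Mean: Testing Consumer Rationality through Higher Moments of Demand,'' preprint.
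\bibitem{Mc} McFadden, D. (2005): ``Revealed Stochastic Preference: A Synthesis,'' \emph{Economic Theory}, 26, 245--264.
\bibitem{MR} McFadden, D., and M. Richter (1991): ``Stochastic Rationality and Revealed Stochastic Preference,'' in \emph{Preferences, Uncertainty, and Optimality}. Westview Press.
\bibitem{MT} McFadden, D., and K. Train (2000): ``Mixed MNL Models for Discrete Response,'' \emph{Journal of Applied Econometrics}, 15, 447--470.
\bibitem{Na} Nash, J. (1956): ``The Imbedding Problem for Riemannian Manifolds,'' \emph{Annals of Mathematics}, 63, 20--63.
\bibitem{Se} Seeley, R. (1964): ``Extension of $C^\infty$ Functions Defined in a Half Space,'' \emph{Proceedings of the American Mathematical Society}, 15, 625--626.
\bibitem{SCD} Smeulders, B., L. Cherchye, and B. De Rock (2021): ``Nonparametric Analysis of Random Utility Models: Computational Tools for Statistical Testing,'' \emph{Econometrica}, 89, 437--455.
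\end{thebibliography}

\appendix
\section{Proofs}

We use two published results.

\smallskip\noindent\textbf{Embedding} (Nash 1956; G\"unther 1989). There is $n_0$, depending only on $K$, such that every smooth Riemannian metric on the $K$-torus is induced by a smooth map $F_0$ into $\R^{n_0}$ that is \emph{free}, meaning that its first and second partial derivatives are linearly independent at each point. Given such an $F_0$, every smooth metric in some $C^\infty$-neighborhood of its metric is induced by a smooth map within $C^2$-distance one of $F_0$.

\smallskip\noindent\textbf{Nash--Moser} (Hamilton 1982, Theorem III.1.1.3). A smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. On a compact manifold, spaces of smooth functions are tame, and nonlinear differential operators, composition, and inversion of diffeomorphisms are smooth tame maps (ibid., Sections II.1.3, II.2.2, and II.2.3).

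\smallskip
We prove Theorem \ref{thm:open} first, then Theorems \ref{thm:grid}, \ref{thm:main}, and \ref{thm:test}, and finally Theorem \ref{thm:lower}. The first lemma constructs the auxiliary population.

\begin{lem}\label{lem:reserve}
There are a finite mixture with density $\rho^R$, an integer $k$, and $\delta_R>0$ such that, for every $f\in C_c^\infty(\Omega)$ with $\|f\|_k<\delta_R$, some finite mixture has density $\rho^R+f$ on $\Lambda$.
\end{lem}

\begin{proof}
\emph{Step 1: Linearization.} Consider any invertible model, with density $\rho$. By invertibility, $m$ and $S$ can be regarded as functions of $(b,y)$. Vary $V$ in a direction $\dot V$, holding the law of $a$ fixed. Write $\dot V=V_w\,\chi(b,Y(b,a))$ and $\psi=\rho\chi$.

Since $D_iV_w=-m_iV_w$ by \eqref{eq:hess}, Roy's identity gives
\begin{equation}\label{eq:Ydot}
\dot Y_i=-\frac{D_i\dot V}{V_w}=-\Bigl(\chi_{q_i}+y_i\chi_w+\sum_jS_{ij}\chi_{y_j}\Bigr)+m_i\chi .
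\end{equation}
For any parameter $\tau$ on which $Y$ depends, $\partial_\tau\rho+\operatorname{div}_y(\rho\,\partial_\tau Y)=0$. Adding $y_i$ times the equation for $\tau=w$ to the equation for $\tau=q_i$ yields
\[
\rho_{q_i}+y_i\rho_w+\sum_j\partial_{y_j}(S_{ij}\rho)=m_i\rho .
\]
Combining this with \eqref{eq:Ydot},
\[
-\rho\dot Y_i=\psi_{q_i}+y_i\psi_w-2m_i\psi+\sum_j\partial_{y_j}(S_{ij}\psi).
\]
Therefore $\dot\rho=\mathcal L(\psi,\psi m,\psi S)$, where
\begin{equation}\label{eq:L}
\mathcal L(\alpha,\beta,G)=\sum_i\partial_{y_i}\Bigl(\alpha_{q_i}+y_i\alpha_w-2\beta_i+\sum_j\partial_{y_j}G_{ij}\Bigr).
\end{equation}
The operator $\mathcal L$ acts on functions with values in $\mathcal E=\R\times\R^d\times\operatorname{Sym}(d)$. It does not depend on the model.

\emph{Step 2: The components.} Let $(b_0,y_0)\in\Lambda$. Some Cobb--Douglas consumer is regular and demands $y_0$ at $b_0$. Adding a small quadratic form in $b-b_0$ to her indirect utility preserves both properties. By \eqref{eq:hess}, the resulting pairs $(m,S)$ at $b_0$ fill an open set, so finitely many of the vectors $(1,m,S)$ span $\mathcal E$.

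Embed each of the corresponding consumers $v$ in the family $v(b)-a\cdot q$, whose demand is $y_v+a/v_w$. For $a$ in a small ball, with a smooth density that is positive at zero, this is an invertible model. By continuity and compactness we obtain invertible models $s=1,\dots,n$ and functions $\chi_s\in C_c^\infty(\Omega\cap\{\rho_s>0\})$ such that the vectors $\chi_s(1,m_s,S_s)$ span $\mathcal E$ at every point of an open set $O_1\supset\Lambda$. Let $\rho^R=n^{-1}\sum_s\rho_s$.

Choose $\zeta_0,\zeta_1,\zeta_2\in C_c^\infty(O_1)$ with values in $[0,1]$ such that $\zeta_0=1$ near $\Lambda$, $\zeta_1=1$ near $\supp\zeta_0$, and $\zeta_2=1$ near $\supp\zeta_1$.

\emph{Step 3: The nonlinear map.} Regard $\Omega$ as a subset of a large flat torus $\T$, and extend each $\rho_s$ smoothly to $\T$. For $\phi\in C^\infty(\T)^n$, put
\[
V_s^\phi(b,a)=V_s(b,a)+(\chi_s\phi_s)(b,Y_s(b,a)).
\]
If $\phi$ is small in $C^2$, these are again invertible models. Define $\Theta_s$ by $\Theta_s(b,Y_s(b,a))=(b,Y^\phi_s(b,a))$, and as the identity outside $\supp\chi_s$. It is a diffeomorphism of $\T$, obtained from $\phi_s$ by a first-order nonlinear differential operator. The new density is $\rho_s^\phi=(\rho_s/\det D\Theta_s)\circ\Theta_s^{-1}$. Hence
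\[
\mathcal F(\phi,u)=\frac1n\sum_s(\rho_s^\phi-\rho_s)+(1-\zeta_0)u
\]
is a smooth tame map from a neighborhood of zero in $C^\infty(\T)^{n+1}$ to $C^\infty(\T)$, and $\mathcal F(0,0)=0$. By Step 1,
\[
D\mathcal F(\phi,u)(\dot\phi,\dot u)=\mathcal L\Bigl(\sum_sH_s\,(\dot\phi_s\circ\Theta_s^{-1})\Bigr)+(1-\zeta_0)\dot u,
\]
where
\[
H_s=\frac{\rho_s^\phi\,(\chi_s\circ\Theta_s^{-1})}{n\,\partial_wV_s^\phi}\,(1,m_s^\phi,S_s^\phi)
\]
is extended by zero. Since $H_s\circ\Theta_s$ is a second-order differential operator in $\phi_s$, the map $\phi\mapsto H_s$ is smooth tame.

\emph{Step 4: A right inverse.} The matrix $\Gamma=\sum_sH_sH_s'+(1-\zeta_2)I$ is positive definite on $\T$ at $\phi=0$, and hence for all $\phi$ small in $C^2$. Given $f\in C^\infty(\T)$, set
\[
g(b,y)=\zeta_1(b,y)\int_0^{y_1}(\zeta_1f)(b,t,y_2,\dots,y_d)\,\dd t,\qquad Z=(0,-g\mathbf e_1/2,0),
\]
where $\mathbf e_i$ denotes the $i$-th unit vector. The linear map $f\mapsto g$ is bounded in every $C^k$ norm. Define
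\[
\dot\phi_s=(H_s'\Gamma^{-1}Z)\circ\Theta_s,\qquad \dot u=f-\partial_{y_1}g .
\]
Because $\zeta_2=1$ on $\supp Z$, we have $\sum_sH_sH_s'\Gamma^{-1}Z=Z$, and \eqref{eq:L} gives $\mathcal LZ=\partial_{y_1}g$. Because $\partial_{y_1}g=f$ on $\supp\zeta_0$, we have $(1-\zeta_0)\dot u=\dot u$. Thus $D\mathcal F(\phi,u)(\dot\phi,\dot u)=f$, and this family of right inverses is smooth tame.

By Nash--Moser, the image of $\mathcal F$ contains a $C^\infty$-neighborhood of zero, and therefore all smooth $f$ that are small enough in some $C^k$ norm. On $\Lambda$, the equation $\mathcal F(\phi,u)=f$ reads $n^{-1}\sum_s\rho_s^\phi=\rho^R+f$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $\xi$ be a finite-dimensional random vector with a smooth density of compact support $X$. Let $V(b,\xi)$ be smooth, let $V(\cdot,\xi)$ be regular for $\xi\in X$, and let the derivative of demand in $\xi$ have rank $d$ on $\B\times X$. Then this population has a smooth demand density. For every $k$ and $\eta>0$, some finite mixture is within $\eta$ of it, both as a population and in the $C^k$ norm of densities.
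\end{lem}

\begin{proof}
The image of a smooth, compactly supported density under a smooth family of submersions has a density that is jointly smooth in the point and the parameters. This follows from a partition of unity and the local normal form of a submersion, and it gives the first claim.

Let $a\in\R^d$ be independent of $\xi$, with a smooth density $\kappa$ supported in the open unit ball, and consider $V(b,\xi)-\sigma a\cdot q$. Treating $\sigma a$ as a parameter in the preceding statement shows that its demand density converges to the original one in $C^k$ as $\sigma\to0$. Fix a small $\sigma>0$. For each $\xi\in X$ we then have an invertible model in $a$, with density
\[
(V_w/\sigma)^d\,\kappa\bigl(V_w\,(y-Y(b,\xi))/\sigma\bigr).
\]
This density depends continuously on $\xi$ in $C^k$, and $V(\cdot,\xi)$ does so in $C^2$. Partition $X$ into finitely many small sets and concentrate the probability of each at one of its points.
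\end{proof}

\begin{lem}\label{lem:nash}
Let $\mathcal G$ be a $C^\infty$-compact set of Riemannian metrics on $\B$. There is $C<\infty$ such that each $g\in\mathcal G$ is induced by a smooth map $\B\to\R^{n_0}$ with $C^2$ norm at most $C$.
\end{lem}

\begin{proof}
Extend the metrics beyond $\B$ by the continuous linear operator of Seeley (1964), applied one coordinate at a time. By compactness, the extensions are positive definite on a common neighborhood of $\B$. Interpolating with the flat metric by a fixed cutoff gives a compact set of metrics on a torus. Cover this set by finitely many of the neighborhoods in the embedding theorem.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:open}}}]
Take $\rho^R$, $k$, and $\delta_R$ from Lemma \ref{lem:reserve}. Let $\xi$ have a smooth, rotation invariant density supported in the unit ball of $\R^{n_0}$, and put $c_0=\E\xi_1^2$.

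\emph{Step 1: Choosing the variance of the noise.} Take $\zeta\in C_c^\infty(\Omega)$ with values in $[0,1]$, supported where $\rho$ is smooth and positive, and equal to one on an open set $O'\supset\Lambda$. Convolve $2\zeta(\rho-\rho^R)/c_0$ in $y$ with the fundamental solution of the Laplacian, and add a large constant. This gives a smooth function $G$ that is positive on $\supp\zeta$. Put $\gamma=\zeta G/\rho+1-\zeta$. Then $\gamma$ is smooth and positive on $\B\times\R^d$, equals one outside a compact set, and satisfies
\begin{equation}\label{eq:poisson}
\tfrac12c_0\,\Delta_y(\gamma\rho)=\rho-\rho^R\quad\text{on }O'.
\end{equation}

\emph{Step 2: Generating the noise by utility maximization.} For $v\in\supp\mu$, define a Riemannian metric on $\B$ by
\[
g_v=(\dd v)^2+v_w^2\,\gamma(b,y_v(b))\sum_i(\dd q_i)^2 .
\]
These metrics form a compact set. Let $F_v$ induce $g_v$, as in Lemma \ref{lem:nash}. By the uniform $C^2$ bound, there is $t_0\in(0,1/2)$ such that $v+t\,\xi\cdot F_v$ is regular for all $v\in\supp\mu$, $|\xi|\leq1$, and $|t|\leq t_0$. Its demand at $b$ is
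\begin{equation}\label{eq:noise}
y_v-\frac{t\sqrt{\gamma(b,y_v)}\,Z}{1+tZ_0},\qquad
Z_i=\frac{\xi\cdot D_iF_v}{v_w\sqrt{\gamma(b,y_v)}},\quad Z_0=\frac{\xi\cdot\partial_wF_v}{v_w},
\end{equation}
where $Z=(Z_1,\dots,Z_d)$.

The vectors $D_i/(v_w\sqrt\gamma)$ and $\partial_w/v_w$ are orthonormal for $g_v$, so their images under $\dd F_v$ are orthonormal in $\R^{n_0}$. By rotation invariance, $(Z,Z_0)$ has the law of the first $K$ coordinates of $\xi$, \emph{whatever $v$ and $b$ are}. For $t>0$, the demand \eqref{eq:noise} therefore has a density $\kappa_t(b,y_v(b),\cdot)$, where the smooth function $\kappa_t$ does not depend on $v$. Define
\[
\rho_t(b,y)=\int\kappa_t(b,y_v(b),y)\,\mu(\dd v)=\int\kappa_t(b,x,y)\,P_b(\dd x),
\]
where $P_b$ is the law of $y_v(b)$. No measurable choice of $F_v$ is needed here.

\emph{Step 3: Expansion.} Let $\Lambda'\subset O'$ be a compact neighborhood of $\Lambda$. For small $|t|$ and each value of $(Z,Z_0)$, the map
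\[
x\mapsto x-t\sqrt{\gamma(b,x)}\,Z/(1+tZ_0)
\]
is a diffeomorphism of $\R^d$ that moves points by $O(t)$. By change of variables, $\rho_t$ near $\Lambda'$ depends only on the values of $\rho$ in $O'$ and is jointly smooth in $(t,b,y)$, including at $t=0$.

We have $\E Z=\E Z_0Z=0$ and $\E ZZ'=c_0I$. Hence, for any smooth test function $\varphi$ of $y$,
\[
\int\varphi\,\rho_t\,\dd y=\int\Bigl(\varphi+\tfrac12c_0t^2\gamma\,\Delta\varphi\Bigr)\dd P_b+O(t^3).
\]
This identifies the Taylor coefficients of $\rho_t$ in $t$ up to order two. Integrating by parts and using \eqref{eq:poisson}, we get
\begin{equation}\label{eq:expand}
\|\rho_t-\rho-t^2(\rho-\rho^R)\|_{k,\Lambda'}=O(t^3).
\end{equation}

\emph{Step 4: Exact correction.} Fix a small $t>0$. The map $v\mapsto\kappa_t(\cdot,y_v(\cdot),\cdot)$ is continuous from the compact set $\supp\mu$ into $C^k$. We may therefore replace $\mu$ by an arbitrarily close, finitely supported measure on $\supp\mu$, at an arbitrarily small cost in $C^k$.

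For each of its finitely many consumers, Lemma \ref{lem:approx} applies to $v+t\,\xi\cdot F_v$. The rank condition holds because $\xi\mapsto\nabla(v+t\,\xi\cdot F_v)$ is an affine map onto $\R^K$. We obtain a finite mixture within distance $O(t)$ of $\mu$ whose density satisfies $\|\rho^M-\rho_t\|_k\leq t^3$.

Fix a cutoff $\zeta'$ that is supported in $\Lambda'$ and equals one on $\Lambda$, and set
\[
r=t^{-2}\zeta'\bigl[(1+t^2)(\rho+f)-\rho^M-t^2\rho^R\bigr].
\]
By \eqref{eq:expand}, $\|r\|_k\leq Ct+Ct^{-2}\|f\|_k$, with $C$ independent of $t$ and $f$. Choose first $t$ and then $\delta$ so small that this is below $\delta_R$ whenever $\|f\|_k<\delta$. By Lemma \ref{lem:reserve}, $\rho^R+r$ is the density on $\Lambda$ of a finite mixture. Hence so is
\[
\frac{\rho^M+t^2(\rho^R+r)}{1+t^2}=\rho+f .
\]
The auxiliary population has weight below $t^2$, so the combined mixture is within $O(t)$ of $\mu$. This is less than $\eta$ if $t$ was chosen small enough.
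\end{proof}

Call $v\in C^\infty(\R^K_{++})$ \emph{globally regular} if it satisfies the regularity conditions at every budget and each $v(q,\cdot)$ maps onto $\R$. The next lemma is a variant of the construction of Chiappori and Rochet (1987).

\begin{lem}\label{lem:afriat}
Let $y_j\in\operatorname{int}\mathcal Y_{b_j}$, $j=1,\dots,J$, be choices with no revealed preference cycle, none of which lies on another of the $J$ budget planes. Then there are globally regular consumers whose demands at $b_1,\dots,b_J$ are arbitrarily close to $y_1,\dots,y_J$.
\end{lem}

\begin{proof}
Let $p(b)=(q,1)/w$, let $p^j=p(b_j)$, and let $x^j\in\R^K_{++}$ be the full bundle corresponding to $y_j$. By acyclicity, we can order the budgets so that $p^l\cdot x^j>1$ whenever $l<j$. Let $\ell_j(p)=u_j+\lambda_j(1-p\cdot x^j)$, with constants chosen inductively as follows. Start from $u_1=0$, take $\lambda_j>0$ so large that $\ell_j(p^l)<u_l$ for all $l<j$, and put $u_{j+1}=u_j+\lambda_j$. For $l>j$ we also have $\ell_j(p^l)<u_{j+1}\leq u_l$. Thus $\ell_l$ is the unique largest of these functions at $p^l$.

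For $\tau>0$, the function
\[
W(p)=\tau\log\sum_je^{\ell_j(p)/\tau}-\tau\sum_{i=1}^K\log p_i
\]
has a strictly negative gradient and a positive definite Hessian. The map $b\mapsto p(b)$ takes segments to segments, so $v=W\circ p$ has a positive second derivative at critical points along lines. Moreover $v_w>0$, each $v(q,\cdot)$ is onto, and the full demand $\nabla W/(p\cdot\nabla W)$ is strictly positive. So $v$ is globally regular. As $\tau\to0$, $\nabla W(p^l)\to-\lambda_lx^l$, and demand at $b_l$ converges to $x^l$.
\end{proof}

These consumers have no uniform derivative bounds. The next lemma shows that their grid choices nevertheless control their demand elsewhere.

\begin{lem}\label{lem:osc}
Let $[b]$ be the center of the grid cell containing $b$. There is $C$, depending only on $\B$, such that every globally regular $v$ satisfies
\[
\int_\B|y_v(b)-y_v([b])|\,\dd b\leq C\sqrt h .
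\]
\end{lem}

\begin{proof}
Demand is bounded on $\B$, so we may assume that $h$ is small. Define the expenditure function $e(q';b)$ by $v(q',e(q';b))=v(b)$. Its gradient in $q'$ is demand and its Hessian is $S$, so it is concave in $q'$. Since $0<\partial_{q_i'}\log e<1/q_i'$, it is Lipschitz in $q'$ on a fixed neighborhood of $\B$, uniformly in $v$ and $b$. All constants below are independent of $v$.

Fix $i$, let $r=\sqrt h$, and put $e_\pm(q,w)=e(q\pm r\mathbf e_i;q,w)$. By concavity,
\begin{equation}\label{eq:sandwich}
(e_+(b)-w)/r\leq y_{v,i}(b)\leq(w-e_-(b))/r .
\end{equation}
If $b'$ is in the same cell as $b=(q,w)$, then $e(q;b')\geq\tilde w:=w-C_1h$ for a constant $C_1$. Hence $e(\cdot\,;b')\geq e(\cdot\,;q,\tilde w)$, and so $e_\pm(b')\geq e_\pm(q,\tilde w)-Ch$. Applying \eqref{eq:sandwich} at $b'=b$ and at $b'=[b]$ gives
\begin{equation}\label{eq:second}
|y_{v,i}(b)-y_{v,i}([b])|\leq\frac{2\tilde w-e_+(q,\tilde w)-e_-(q,\tilde w)}{r}+Cr .
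\end{equation}

Let $[w_0,w_1]$ be the range of $\tilde w$, and let $I_\pm(q)=\int_{w_0}^{w_1}(e_\pm(q,w)-w)\,\dd w$. The increasing map $\varphi=e_+(q,\cdot)$ has inverse $e_-(q+r\mathbf e_i,\cdot)$, and both are within $O(r)$ of the identity. By substitution,
\[
\int_{w_0}^{w_1}(\varphi(w)-w)\,\dd w+\int_{\varphi(w_0)}^{\varphi(w_1)}(\varphi^{-1}(w)-w)\,\dd w
=-\tfrac12\bigl[(\varphi(w)-w)^2\bigr]_{w_0}^{w_1}=O(r^2).
\]
Changing the limits of the second integral to $w_0,w_1$ costs $O(r^2)$. Thus $I_+(q)+I_-(q+r\mathbf e_i)=O(r^2)$. Now integrate over $q$. Since $I_-=O(r)$, shifting its domain by $r\mathbf e_i$ also costs $O(r^2)$, and so $\int(I_++I_-)\,\dd q=O(r^2)$. The integral of \eqref{eq:second} over $\B$ is therefore $O(r)$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:grid}}}]
Apply Theorem \ref{thm:open}, with $\eta=1$, to a regular population that agrees with $P^0$ on $\Lambda$. This gives $k$ and $\delta$. Let $\Lambda'\subset O$ be a compact neighborhood of $\Lambda$, and put $\rho'=(\rho-\varepsilon\rho^0)/(1-\varepsilon)$. Then $\|\rho'\|_{k+1,O}\leq CL$, and each $\rho'(b_j,\cdot)$ is a probability density. Here and below, constants depend only on $(\B,\Lambda,O,P^0)$.

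\emph{Step 1: Matching the grid.} Let $\nu$ attain $\mathcal D(\pi)$. Draw a column of $A$ according to $\nu$. For each $j$, draw $y_j$ from $\rho'(b_j,\cdot)$ conditional on the selected patch, or uniformly on the patch if it has probability zero. The density of $y_j$ is within $2h/(1-\varepsilon)\leq4h$ of $\rho'(b_j,\cdot)$ in $L^1$. Almost surely, the profile $(y_j)$ satisfies the hypotheses of Lemma \ref{lem:afriat}.

Approximate the law of the profile by a finitely supported law on such profiles, and apply that lemma to each of them. We obtain a finitely supported law of globally regular consumers such that, for all $\varphi\in C_c^1(O)$ and all $j$,
\[
\Bigl|\E\varphi(b_j,y_v(b_j))-\int(\varphi\rho')(b_j,y)\,\dd y\Bigr|\leq Ch\|\varphi\|_1 .
\]

\emph{Step 2: Matching weakly on the continuum.} The function $b\mapsto\int(\varphi\rho')(b,y)\,\dd y$ has Lipschitz constant at most $CL\|\varphi\|_1$. Summing over cells and using Lemma \ref{lem:osc},
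\begin{equation}\label{eq:weak}
\Bigl|\int_\B\E\varphi(b,y_v(b))\,\dd b-\iint\varphi\rho'\Bigr|\leq CL\sqrt h\,\|\varphi\|_1 .
\end{equation}

\emph{Step 3: Smoothing.} Let $\xi=(\alpha,\beta,a)\in\R^d\times\R\times\R^d$ be independent of $v$, with density $\kappa_\sigma(\xi)=\sigma^{1-2K}\kappa(\xi/\sigma)$. Here $\kappa$ is a fixed smooth density with compact support in $\{\alpha>0,\beta<0,a>0\}$. For $\sigma$ below a constant, define
\[
V(b,\xi)=v(b'),\qquad b'=(q',w')=(q+\alpha,\ w+\beta-a\cdot q).
\]
Its demand is $y_v(b')+a>0$, and its numeraire consumption is
\[
(w'-q'\cdot y_v(b'))+\alpha\cdot y_v(b')-\beta>0.
\]
Since $b\mapsto b'$ is an invertible affine map, $V(\cdot,\xi)$ is regular. Moving $\xi$ in the direction $(0,\dot a\cdot q,\dot a)$ fixes $b'$ and moves demand by $\dot a$. So the rank condition of Lemma \ref{lem:approx} holds.

Changing variables from $(\alpha,\beta,a)$ to $(b',y)$ shows that this population has density
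\[
\rho''(b,y)=\int\E\,\Phi_{b,y}(b',y_v(b'))\,\dd b',
\]
where $\Phi_{b,y}(b',y')=\kappa_\sigma\bigl(q'-q,\ w'-w+(y-y')\cdot q,\ y-y'\bigr)$. For $(b,y)\in\Lambda'$ and small $\sigma$, the function $\Phi_{b,y}$ is supported in $O$. Its derivatives in $(b,y)$ of order at most $k$ have $C^1$ norm at most $C\sigma^{-2K-k}$ as functions of $(b',y')$. Also,
\[
\iint\Phi_{b,y}\,\rho'=\E\rho'(q+\alpha,\ w+\beta-a\cdot q,\ y-a)
\]
is within $CL\sigma$ of $\rho'$ in $\|\cdot\|_{k,\Lambda'}$. Hence \eqref{eq:weak} gives
\[
\|\rho''-\rho'\|_{k,\Lambda'}\leq CL\bigl(\sigma+\sigma^{-2K-k}\sqrt h\bigr).
\]

\emph{Step 4: Exact correction.} Let $\sigma=c_1\varepsilon/L$ and $c=c_1^{2(2K+k+1)}$. Then \eqref{eq:mesh} gives $\sqrt h\leq\sigma^{2K+k+1}$, so the last bound is at most $2Cc_1\varepsilon$. Apply Lemma \ref{lem:approx} to each of the finitely many $v$. This yields a finite mixture with $\|\rho^M-\rho'\|_{k,\Lambda'}\leq3Cc_1\varepsilon$.

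Let $f$ be $(1-\varepsilon)(\rho'-\rho^M)/\varepsilon$, multiplied by a fixed cutoff that is supported in $\Lambda'$ and equals one on $\Lambda$. If $c_1$ is small enough, then $\|f\|_k<\delta$, so $\rho^0+f$ is the density on $\Lambda$ of a finite mixture. On $\Lambda$ we have $\rho=(1-\varepsilon)\rho^M+\varepsilon(\rho^0+f)$, which completes the proof.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:main}}}]
Finite mixtures are regular populations, so (ii) implies (i). They are also rationalizable, so Theorem \ref{thm:open} shows that (i) implies (iii).

Assume (iii). Let $f$ be $\varepsilon(\rho-\rho^U)/(1-\varepsilon)$, multiplied by a fixed cutoff that equals one on $\Lambda$ and is supported where $\rho$ is smooth. For small $\varepsilon$, some rationalizable $P'$ has density $\rho+f=(\rho-\varepsilon\rho^U)/(1-\varepsilon)$ on $\Lambda$. This is (iv).

Assume (iv). Then $\rho\geq\varepsilon\rho^U>0$ on $\Lambda$. By Example \ref{ex:becker}, we may use $P^0=U$ as the benchmark. For suitable $O$ and $L$, the system $\varepsilon U+(1-\varepsilon)P'$ satisfies Assumption \ref{ass} and has $\mathcal D=0$ on every grid. Theorem \ref{thm:grid} gives (ii).
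\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:test}}}]
Each budget has at most $\sum_{i\leq d}\binom{J-1}{i}\leq J^d$ patches. The quantity $|\hat\pi_j-\pi_j|_1$ is twice the largest excess of frequency over probability among sets of patches. Hoeffding's inequality and a union bound give
\[
\Pr\Bigl\{\max_j|\hat\pi_j-\pi_j|_1>h\Bigr\}\leq J\,2^{J^d}e^{-Nh^2/2}\leq\alpha .
\]
Outside this event, $|\mathcal D(\hat\pi)-\mathcal D(\pi)|\leq h$. Under \textbf{H}$_0$, Theorem \ref{thm:grid} gives $\mathcal D(\pi)>2h$. Under the stated alternative, $\mathcal D(\pi)=0$.
\end{proof}

\begin{lem}\label{lem:cross}
Let $K\geq3$, $(\bar q,\bar w)\in\operatorname{int}\B$, and $0<c_1<\dots<c_{M+1}$. Put $y^i(q)=\bar y-c_i(q-\bar q)$. There are a finite set $F\subset\operatorname{int}\B$ and $\eta,\delta>0$ such that no population of order $M$ satisfies
\begin{equation}\label{eq:labels}
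\Pr\{|y(b)-y^i(q)|\leq\eta\}\geq\frac1{M+1}-\delta\qquad\text{for all }b\in F\text{ and all }i .
\end{equation}
\end{lem}

\begin{proof}
The set $X=\{b\in\operatorname{int}\B:q\neq\bar q\}$ is connected because $d\geq2$.

\emph{Step 1: Finitely many budgets force a crossing.} Take $r>0$ such that $\{|q-\bar q|\leq r\}\times\{\bar w\}\subset\operatorname{int}\B$, and let $g=r\min_i(c_{i+1}-c_i)$. For each unit vector $n$, sign $s$, and index $i$, put $q=\bar q+rn$, $b=(q,\bar w)$, and
\[
b'=\bigl(q+tsn,\ \bar w+t(s\,y^i(q)\cdot n-g/4)\bigr).
\]
Fix $t>0$ so small that $c_{M+1}t<g/16$ and all these $b'$ lie in $X$. They form a compact set. Let $F_0$ be a finite $\tau$-net of it.

Suppose that a demand function $y(\cdot)$ admits no pair \eqref{eq:warp} and is within $g/16$ of $y^i$ on $F_0$. Given $n$ and $s$, take $b''\in F_0$ within $\tau$ of $b'$, and write $b''-b=(\Delta,\omega)$. Demand is uniformly bounded, so
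\[
y(b'')\cdot\Delta\geq t(s\,y^i(q)\cdot n-g/8)-O(\tau)>\omega
\]
if $\tau$ is small enough. Hence $y(b)\cdot\Delta\geq\omega$, which gives $s(y(b)-y^i(q))\cdot n\geq-g/4-O(\tau/t)$. For small $\tau$, using both signs, $|(y(b)-y^i(q))\cdot n|<g/2$ for every $n$.

Now let $y$ and $\tilde y$ be two such continuous functions, for indices $i<j$. On the sphere,
\[
(y(b)-\tilde y(b))\cdot n>(c_j-c_i)r-g\geq0 .
\]
A continuous vector field that points strictly outward on a sphere vanishes somewhere inside it, by Brouwer's theorem. Thus $y$ and $\tilde y$ are distinct but coincide at some budget. They cannot belong to the same non-crossing set.

\emph{Step 2: Linking budgets.} For $i\leq M$, call a pair $(b,b')\in X^2$, with $b'-b=(\Delta,\omega)$, an \emph{$i$-link} if
\[
y^j(q)\cdot\Delta<\omega\ \text{ for all }j>i,\qquad\omega<y^j(q')\cdot\Delta\ \text{ for all }j\leq i .
\]
This is an open condition. Every $b\in X$ begins an $i$-link: take $\Delta$ to be a small positive multiple of $q-\bar q$, and $\omega=(y^i(q)+y^{i+1}(q))\cdot\Delta/2$. So the equivalence relation generated by $i$-links has open classes. Since $X$ is connected, it has only one class.

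Choose a finite $F\supset F_0$ such that, for each $i$, all points of $F_0$ are connected by chains of $i$-links within $F$. Choose $\eta\leq g/16$ so small that two conditions hold. At each $b\in F$, the closed $\eta$-balls around the $y^j(q)$ are disjoint. The inequalities defining the chosen links remain true throughout these balls.

\emph{Step 3: Consumers keep their labels.} Suppose that \eqref{eq:labels} holds. Say that a consumer has label $j$ at $b$ if her demand lies in the $j$-th ball. With probability $1-O(\delta)$ she has a label at every $b\in F$. The event $E_i(b)$ that her label at $b$ is at most $i$ has probability $i/(M+1)+O(\delta)$.

Along an $i$-link, a label above $i$ at $b$ and a label at most $i$ at $b'$ would produce \eqref{eq:warp}. So $E_i(b')\subset E_i(b)$ up to probability $O(\delta)$. Their probabilities differ by $O(\delta)$, and therefore their symmetric difference has probability $O(\delta)$. Following the finitely many chains, the label is constant on $F_0$ with probability $1-O(\delta)$.

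For small $\delta$, each of the $M+1$ constant labels thus has positive probability. By Step 1, consumers with different constant labels lie in different non-crossing sets. The population cannot have order $M$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm:lower}}}]
Fix $(\bar q,\bar w)\in\operatorname{int}\B$ and $\bar y\in\bigcap_{b\in\B}\operatorname{int}\mathcal Y_b$.

(i) The indirect utility function
\[
V_i(b,a)=w-(\bar y+a)\cdot q+c_i|q-\bar q|^2/2
\]
has demand $y^i(q)+a$ and Slutsky matrix $-c_iI$. Choose the $c_i$ small, and take $F,\eta,\delta$ from Lemma \ref{lem:cross}. Let $a$ have a smooth density on a sufficiently small ball of radius below $\eta$. Each $V_i$ is then an invertible model. Their equally weighted mixture satisfies \eqref{eq:labels} with zero in place of $\delta$, and the claim follows from the lemma.

(ii) Fix small $c,\lambda>0$. For each $M\geq1$, construct the mixture in (i) with $\bar y$ replaced by $\bar y_M=\bar y+2^{-M}\lambda\mathbf e_1$, and call it cluster $M$. Choose its slopes in $[c,2c]$ so close to $c$, and its ball of tastes so small, that all its demands satisfy
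\begin{equation}\label{eq:cluster}
|y(b)+c(q-\bar q)-\bar y_M|\leq2^{-M}\lambda/10\qquad\text{on }\B .
\end{equation}
Mix the clusters with positive weights that decrease fast enough for the densities to be summable in every $C^k$ norm. All consumers belong to one compact family of regular quadratic functions. So this is a regular population with a smooth density.

Suppose that a population of order $M$ generates the same demand system. The ranges in \eqref{eq:cluster} are disjoint, so demand at $b$ almost surely determines a cluster index $\iota(b)$, whose law does not depend on $b$. Fix $l$ and an interior $b$, and let $b'-b=(\Delta,\omega)$ with
\[
\Delta=t\mathbf e_1,\qquad\omega=t\Bigl(\mathbf e_1\cdot\bigl(\bar y-c(q-\bar q)\bigr)+\tfrac34\,2^{-l}\lambda\Bigr).
\]
For small $t>0$, \eqref{eq:cluster} shows that $\iota(b)>l$ and $\iota(b')\leq l$ would produce \eqref{eq:warp}. The same is true for all pairs near $(b,b')$. The events $\{\iota(b)\leq l\}$ and $\{\iota(b')\leq l\}$ have equal probability, so they coincide almost surely for all these pairs. As in Step 2 of Lemma \ref{lem:cross}, connectedness extends this to any two interior budgets.

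Hence $\iota$ is almost surely constant on the finite set $F$ associated with cluster $M$. Conditioning on $\iota=M$ yields a population of order $M$ with the demand distributions of cluster $M$ on $F$. This contradicts (i).
\end{proof}

\end{document}
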